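\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{\mathcal E}
\newcommand{\ochi}{\overline\chi}
\newcommand{\oom}{\overline\omega_0}
\newcommand{\tom}{\tilde\omega}

\begin{document}

\title[Collapsing of a twisted conical K\"ahler-Ricci flow]{On the collapsing of a twisted conical K\"ahler-Ricci flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yashan Zhang's theorem on the diameter bound and convergence of a twisted conical K\"ahler-Ricci flow which collapses the fibers of a holomorphic submersion. The convergence of the metrics is deduced from the decay of the K\"ahler potential by the maximum principle. We need no smoothing of the flow, no scalar curvature bound, no estimate for derivatives of the metric and no curvature bound for the model conical metric. In the last section the Gromov-Hausdorff convergence is extended to bases of any dimension.
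\end{abstract}

\maketitle

\section{Introduction}
K\"ahler metrics with cone singularities along a divisor can be evolved by the conical K\"ahler-Ricci flow; for the foundations see \cite{CW1,CW2,LZ,Sh,Wy}. Y. Zhang \cite{Z} determined the long time behavior of a twisted version of this flow when it collapses the fibers of a holomorphic submersion. The purpose of this paper is to prove his main theorem in a simpler way.

A K\"ahler metric on the complement of a smooth hypersurface in a compact complex manifold is called \emph{conical}, with cone angle $2\pi\beta$, if in coordinates where the hypersurface is $\{z^1=0\}$ it is locally uniformly equivalent to the flat metric
\begin{equation}\label{cone}
\sqrt{-1}\,|z^1|^{2\beta-2}dz^1\wedge d\bar z^1+\sqrt{-1}\sum_{i\ge2}dz^i\wedge d\bar z^i.
\end{equation}
Its metric completion is then the compact manifold itself, with the usual topology.

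\subsection{Diameter bound and convergence}
Let $f:X\to Y$ be a holomorphic submersion of compact connected K\"ahler manifolds, of dimensions $n>k\ge1$, whose fibers $X_y$ are connected. Put $m:=n-k$. Let $D'\subset Y$ be a smooth irreducible hypersurface, cut out by a section $S'$ of a line bundle with Hermitian metric $h'$, and let $D,S,h$ be the pullbacks to $X$. We write $X^\circ:=X\setminus D$ and $Y^\circ:=Y\setminus D'$.

Fix $\beta\in(0,1)$, a K\"ahler metric $\omega_0$ on $X$, and $\delta>0$ so small that $\omega_0^*:=\omega_0+\delta\ddb|S|_h^{2\beta}$ is a conical K\"ahler metric. Set
$$T_{max}:=\sup\{t>0\mid[\omega_0]+2\pi t(c_1(K_X)+(1-\beta)[D])>0\},\qquad\theta:=\frac{\omega_0}{T_{max}},$$
so that $\theta=0$ if $T_{max}=\infty$. The standing assumption is that some K\"ahler metric $\chi$ on $Y$ satisfies
\begin{equation}\label{class}
f^*\chi\in[\theta]+2\pi(c_1(K_X)+(1-\beta)[D]).
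\end{equation}
The twisted conical K\"ahler-Ricci flow
\begin{equation}\label{flow}
\left\{
\begin{aligned}
\partial_t\omega(t)&=-\Ric(\omega(t))-\omega(t)+\theta+2\pi(1-\beta)[D]\\
\omega(0)&=\omega_0^*
\end{aligned}
\right.
\end{equation}
then has a solution for all $t\ge0$, in the sense recalled in subsection \ref{reduction}. The following is \cite[Theorem 1.2]{Z}, with the unspecified exponent $\varepsilon_0$ of its item (2.2) replaced by $\frac18$.

\begin{thm}\label{main}
Under the assumption \eqref{class}, let $\omega(t)$ solve \eqref{flow}, and denote by $(X,d_t)$ the completion of $(X^\circ,\omega(t))$.
\begin{itemize}
\item[(1)] The diameter of $(X,d_t)$ is bounded independently of $t\in[0,\infty)$.
\item[(2)] The base $Y$ carries a conical K\"ahler metric $\ochi$, with cone angle $2\pi\beta$ along $D'$, for which the following hold.
\begin{itemize}
\item[(2.1)] As $t\to\infty$, the currents $\omega(t)$ converge to $f^*\ochi$ on $X$.
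\item[(2.2)] For each compact $K\subset X^\circ$ there is a constant $C_K$ with
$$|\omega(t)-f^*\ochi|_{C^0(K,\omega_0)}\le C_Ke^{-t/8}\qquad\text{for all }t\ge1.$$
\item[(2.3)] If $k=1$, then as $t\to\infty$ the spaces $(X,d_t)$ converge in the Gromov-Hausdorff sense to the completion $(Y,\overline d)$ of $(Y^\circ,\ochi)$.
\end{itemize}
\end{itemize}
\end{thm}

Most of the work in \cite{Z} goes into item (2.2), which is proved there by the method of Tosatti-Weinkove-Yang \cite{TWY}. The flow is approximated by smooth flows, and the twisted scalar curvature is bounded through gradient and Laplacian estimates, as in \cite{ST16,Ed}. This yields the decay of the time derivative of the potential, and then a sharp bound for $\tr_{\omega(t)}f^*\ochi$. The higher order estimates of \cite{TZ} are used next to obtain convergence of the rescaled fiber metrics, and (2.2) follows from all of these together. We know of no other proof in the conical setting. For the smooth untwisted flow, where singular fibers are allowed, local smooth convergence \cite{HLT} and Gromov-Hausdorff convergence \cite{LT,LTZ,FL} have since been proved. These are harder theorems, and \cite{LTZ,FL} use the convergence theorem of \cite{TWY} as an input.

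Our proof omits every step just listed. It rests on two observations.

First, the heat operator of the normalized potential $u$ equals $e^t\E+O(1)$, where $\E\ge0$ measures the \emph{squared} deviation of $\omega(t)$ from a collapsing reference metric. Since $|u|\le Ct$, the function $e^{-t/8}u$ is a bounded barrier with a very large heat operator. It forces the decay of any quantity which is dominated by $\sqrt\E$, even if the heat operator of that quantity is as large as $e^{t/2}$ (Lemma \ref{key}).

Second, this margin is enough to estimate the length of horizontal vectors directly. A vector field on the base need not have a holomorphic lift near a whole fiber. It does have holomorphic lifts in small charts of $X$, and their lengths agree up to $O(e^{-t/2})$, because the fibers are small. Gluing the squared lengths by a maximum costs only $O(e^{t/2})$ in the heat operator.

The same gluing, applied to the flat metrics \eqref{cone}, replaces the upper bound for the bisectional curvature of the model metric \cite[Proposition A.1]{JMR}, on which the proof of item (1) in \cite{Z} depends. Apart from the existence of the flow, we quote only the two classical results on elliptic Monge-Amp\`ere equations stated in subsection \ref{limit}.

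Several ingredients are not new, although we include their proofs. The limiting metric, the estimate for the potential and the parabolic form of Yau's Schwarz lemma \cite{Y78} go back to Song-Tian \cite{ST07,ST12}. The fiber average in Proposition \ref{equiv} comes from \cite{ST07,To,FZ}. Sections \ref{sect_weak} and \ref{sect_equiv} follow the plan of \cite[Sections 2 and 3]{Z}, including the use of Tsuji's barrier $\log|S|_h^2$ \cite{Ts} on the conical equation itself. Gluing by maxima is Richberg's device \cite{Ri}; for other ways of avoiding curvature bounds for conical metrics, see \cite{GP,Yao}. The expression $\E$ is familiar from second order estimates for the K\"ahler-Ricci flow. The use of an exponentially weighted decaying quantity as a barrier is taken from \cite{TWY}, where that quantity involves the time derivative of the potential.

The short time scalar curvature estimate \cite[Theorem 1.1]{Z} is a separate result, which we neither use nor reprove.

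\subsection{Organization of this paper}
\begin{itemize}
\item Section \ref{sect_weak} estimates the potential and proves item (2.1).
\item Section \ref{sect_max} sets up the maximum principle from which all the metric estimates follow.
\item Section \ref{sect_equiv} compares $\omega(t)$ with the reference metrics and proves item (1).
\item Section \ref{sect_C0} contains the main new argument and proves item (2.2).
\item Section \ref{sect_gh} proves item (2.3), which completes the proof of Theorem \ref{main}.
\item Section \ref{sect_rem} is a supplement. With one more known property of $\ochi$, it removes the condition $k=1$ from item (2.3), as was hoped for in \cite{Z}.
\end{itemize}

\section{The weak convergence}\label{sect_weak}
From now on we omit $f^*$ and write $\omega=\omega(t)$. The letters $C,c$ denote positive constants which may change from line to line. They, and the constants implicit in $O(\cdot)$, are independent of the point and of $t$.

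\subsection{The limiting metric}\label{limit}
We use the following two results.
\begin{itemize}
\item[(A)] (Yau \cite{Y}.) Let $(M,\sigma)$ be a compact connected K\"ahler manifold of dimension $m$. Every smooth positive volume form of mass $\int_M\sigma^m$ equals $(\sigma+\ddb\phi)^m$ for a K\"ahler potential $\phi$, unique up to a constant. The oscillation of $\phi$ is bounded in terms of $m$, an upper bound for $(\sigma+\ddb\phi)^m/\sigma^m$, and the volume and the Sobolev and Poincar\'e constants of $\sigma$.
\item[(B)] (\cite{Y,Ko} and \cite[Theorem A]{GP}.) For every smooth function $G>0$ on $Y$, the equation
\begin{equation}\label{base}
(\chi+\ddb\psi)^k=e^\psi G\,|S'|_{h'}^{2\beta-2}\chi^k
\end{equation}
has a bounded $\chi$-plurisubharmonic solution $\psi$, smooth on $Y^\circ$, and $\chi+\ddb\psi$ is a conical K\"ahler metric with cone angle $2\pi\beta$ along $D'$.
\end{itemize}

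By \eqref{class} there is a smooth positive volume form $\Omega$ on $X$ such that
$$\ddb\log(|S|_h^{2\beta-2}\Omega)=\chi-\theta\qquad\text{on }X^\circ.$$
The quotient $\Omega/\chi^k$ is a volume form on each fiber. Apply (A) to the appropriate multiple of it on each $(X_y,\omega_0|_{X_y})$, and normalize the potentials to have mean zero. By the implicit function theorem they form a smooth function $\rho$ on $X$. The form $\oom:=\omega_0+\ddb\rho$ is positive on the fibers, and
$$\Omega=\tbinom nk\,G\,\oom^m\wedge\chi^k$$
for a smooth function $G>0$ on $Y$. We solve \eqref{base} with this $G$ and define $\ochi:=\chi+\ddb\psi$. Note that $\ochi\ge c\chi$, and that $\omega_0+\ochi$ is uniformly equivalent to $\omega_0^*$.

\subsection{Reduction to a scalar equation}\label{reduction}
As in \cite[subsection 2.2]{Z}, the solution of \eqref{flow} means the one provided by \cite{CW1,CW2,LZ,Sh,Wy}. It is the current $\omega=e^{-t}\omega_0+(1-e^{-t})\chi+\ddb\varphi$, where $\varphi$ is smooth on $X^\circ\times[0,\infty)$ and satisfies
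$$\partial_t\varphi+\varphi=\log\frac{e^{mt}\omega^n}{|S|_h^{2\beta-2}\Omega},\qquad\varphi(0)=\delta|S|_h^{2\beta}.$$
For each $T<\infty$ there is a constant $C_T$ such that
\begin{equation}\label{finite}
|\varphi|\le C_T,\qquad C_T^{-1}\omega_0^*\le\omega\le C_T\omega_0^*\qquad\text{on }X^\circ\times[0,T].
\end{equation}

Define
$$\tom:=e^{-t}\oom+(1-e^{-t})\ochi,\qquad u:=e^t\varphi-(e^t-1)\psi-\rho.$$
By \eqref{base}, the flow becomes
\begin{equation}\label{ueq}
\omega=\tom+e^{-t}\ddb u,\qquad\partial_tu=e^tF,\qquad\text{where }F:=\log\frac{e^{mt}\omega^n}{\binom nk\oom^m\wedge\ochi^k}.
\end{equation}
Since $\oom$ is positive on the fibers, adding a large multiple of $\chi$ to it gives a K\"ahler metric on $X$. Hence, for some constant $B$,
\begin{equation}\label{ref}
c\,e^{-t}\omega_0+(1-Be^{-t})\ochi\le\tom\le Ce^{-t}\omega_0+\ochi.
\end{equation}
Fix $T_0\ge1$ with $Be^{-T_0}\le\frac12$. The interval $[0,T_0]$ is covered by \eqref{finite}, so \emph{all estimates below are stated on $X^\circ$ and for $t\ge T_0$}.

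The $k$ nonzero eigenvalues of $\ochi$ with respect to $\omega_0$ are bounded away from zero. Therefore $|\oom^{n-j}\wedge\ochi^j|\le C\,\oom^m\wedge\ochi^k$ for $j\le k$. Expanding $\tom^n$, we find
\begin{equation}\label{vol}
F=\log\frac{\omega^n}{\tom^n}+O(e^{-t}).
\end{equation}

\subsection{Decay of the potential}
\begin{prop}\label{potential}
We have $|u|\le Ct$.
\end{prop}

\begin{proof}
On $X^\circ$ the form $\ddb\log|S|_h^2$ is the pullback of a smooth form on $Y$. So by \eqref{ref} we have $-\tom\le\lambda\ddb\log|S|_h^2\le\tom$ for all small $\lambda>0$. For either sign and any constant $A$, the function $\pm u-At+\lambda\log|S|_h^2$ attains its maximum on $X^\circ\times[T_0,T]$, by \eqref{finite}. If this happens at a time $t>T_0$, then at that point
$$\pm\partial_tu\ge A,\qquad\pm(\omega-\tom)\le e^{-t}\tom.$$
By \eqref{ueq} and \eqref{vol}, the second inequality gives $\pm\partial_tu\le C$, with $C$ independent of $A,\lambda,T$. Thus for $A>C$ the maximum is attained at $t=T_0$. Now let $\lambda\to0$ and $T\to\infty$.
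\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2.1)]
By Proposition \ref{potential}, $\varphi-\psi=e^{-t}(u+\rho-\psi)$ tends to zero uniformly. Hence $\omega-\ochi=e^{-t}(\omega_0-\chi)+\ddb(\varphi-\psi)$ tends to zero as a current on $X$.
\end{proof}

\section{A maximum principle}\label{sect_max}
Write $\Delta:=\tr_\omega\ddb$ and $\Box:=\partial_t-\Delta$. Let $\nu_1,\dots,\nu_n$ be the eigenvalues of $\tom$ with respect to $\omega$, and put
$$\E:=\sum_{i=1}^n(\nu_i-1-\log\nu_i)\ge0.$$
By \eqref{finite} and \eqref{ref}, $\E$ is bounded on finite time intervals. Equations \eqref{ueq} and \eqref{vol} say that $\Delta u=e^t\sum(1-\nu_i)$ and $\partial_tu=-e^t\sum\log\nu_i+O(1)$. This gives the basic identity
\begin{equation}\label{basic}
\Box u=e^t\E+O(1).
\end{equation}
Both $\nu$ and $-\log\nu$ are at most $2(\nu-\log\nu)$, so \eqref{ref} and \eqref{vol} also give
\begin{equation}\label{coarse}
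F\le C(1+\E),\qquad\tr_\omega(e^{-t}\omega_0+\ochi)\le C(1+\E).
\end{equation}

For a function $w$ which is only continuous, we understand $\Box w\le b$ in the barrier sense: near each point $P$ with $t>T_0$ there is a smooth function $w_P\le w$ with $w_P(P)=w(P)$ and $\Box w_P(P)\le b(P)$. Such an inequality passes to a maximum of functions, by taking a barrier for a function which realizes the maximum at $P$.

\begin{lem}\label{max}
Let $w,\Phi,H$ be functions on $X^\circ\times[T_0,\infty)$, where $w$ is continuous, $\Phi$ is smooth and bounded, and $H\ge0$ is bounded on finite time intervals. Suppose that, for a constant $A>0$ and a function $a=a(t)\ge1$,
$$w\le A(1+H),\qquad\Box w\le Aa(1+H),\qquad\Box\Phi\ge a(H-A).$$
Then $w$ is bounded above by a constant depending only on $A$, $\sup|\Phi|$ and $\sup H(\cdot,T_0)$.
\end{lem}

\begin{proof}
Fix $T>T_0$. By \eqref{finite}, $\lambda|\Delta\log|S|_h^2|\le1$ on $X^\circ\times[T_0,T]$ for all small $\lambda>0$. The function $Q:=w-(A+1)\Phi+\lambda\log|S|_h^2$ attains its maximum on this set. At a maximum point, either $t=T_0$ or
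$$0\le Aa(1+H)-(A+1)a(H-A)+1\le a\big((A+1)^2-H\big).$$
In both cases $H$, hence $w$, hence $Q$, has at that point an upper bound of the required kind. Let $\lambda\to0$ and then $T\to\infty$.
\end{proof}

The functions $w$ will be built from lengths of local holomorphic vector fields and $1$-forms. For a semipositive $(1,1)$-form $\gamma$, let $\|\gamma\|$ denote its largest eigenvalue with respect to $\omega$.

\begin{lem}\label{bochner}
Let $\xi$ be a local holomorphic vector field on $X^\circ$, and $\gamma$ a flat K\"ahler metric on an open subset of $Y^\circ$, both independent of $t$. Then:
\begin{itemize}
\item[(a)] $\Box|\xi|_\omega^2\le C|\xi|_{\omega_0}^2$;
\item[(b)] $\Box\log\|\gamma\|\le1$;
\item[(c)] $\Box\log\|\omega_0\|\le1+C\tr_\omega\omega_0$;
\item[(d)] $\Box\log\|\ochi\|\le1+C_W\tr_\omega\chi$ over any open set $W\subset\subset Y^\circ$.
\end{itemize}
\end{lem}

\begin{proof}
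On $X^\circ$ we have $\partial_t\omega=-\Ric(\omega)-\omega+\theta$. Let $\alpha$ be a nowhere vanishing local holomorphic $1$-form. The Ricci terms in the Bochner formulas for $\xi$ and $\alpha$ cancel those in the time derivatives, which leaves
$$\Box|\xi|_\omega^2=-|\nabla\xi|^2-|\xi|_\omega^2+|\xi|_\theta^2,\qquad\Box|\alpha|_\omega^2=-|\nabla\alpha|^2+|\alpha|_\omega^2-|\alpha^\sharp|_\theta^2.$$
The first identity gives (a). Since $\theta\ge0$ and $|\partial|\alpha|_\omega^2|^2\le|\alpha|_\omega^2|\nabla\alpha|^2$, the second gives $\Box\log|\alpha|_\omega^2\le1$.

Now let $\sigma$ be a fixed K\"ahler metric on a coordinate chart of $X$ or of $Y$. A linear map and its transpose have the same norm, so
$$\log\|\sigma\|=\max_\alpha\big(\log|\alpha|_\omega^2-\log|\alpha|_\sigma^2\big),$$
where $\alpha$ runs over the $(1,0)$-forms on that chart with constant coefficients and Euclidean length one. It remains to bound $\Delta\log|\alpha|_\sigma^2$. For $\sigma=\gamma$ it vanishes in flat coordinates. For $\sigma=\omega_0$ and $\sigma=\ochi$ it is at most $C\tr_\omega\omega_0$ and $C_W\tr_\omega\chi$ respectively, using finitely many charts which cover $X$ and $\overline W$.
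\end{proof}

The next lemma glues local functions at a cost proportional to their discrepancy.

\begin{lem}\label{glue}
Let $N\subset X$ be open, and let $U_1,\dots,U_J$ be open sets covering $\overline N$. Let $\mu=\mu(t)>0$ be smooth and nonincreasing. Suppose that $w_j$ are continuous functions on $(U_j\cap N\cap X^\circ)\times[T_0,\infty)$ with $\Box w_j\le b$, and with $|w_i-w_j|\le\mu$ on the overlaps. Then there is a continuous function $w$ on $(N\cap X^\circ)\times[T_0,\infty)$ such that
$$w_j\le w\le w_j+3\mu\quad\text{for all }j,\qquad\Box w\le b+C\mu\tr_\omega\omega_0,$$
with $C$ independent of $\mu$, $b$ and the $w_j$. If $N=X$ and the $U_j$ are preimages of open subsets of $Y$, then $\tr_\omega\omega_0$ may be replaced by $\tr_\omega\chi$.
\end{lem}

\begin{proof}
Choose $\eta_j\in C_c^\infty(U_j)$ with $0\le\eta_j\le1$ and $\max_j\eta_j=1$ on $N$. Define
$$w(x,t):=\max\{w_j(x,t)+2\mu(t)\eta_j(x)\mid U_j\ni x\}.$$
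Clearly $w_j\le w\le w_j+3\mu$. If $\eta_j(x)=0$ and $\eta_i(x)=1$, then the $j$-th term is strictly smaller than the $i$-th. So the index $j$ plays no role outside the support of $\eta_j$, and $w$ is locally the maximum of a fixed finite family of continuous functions. Finally,
$$\Box(2\mu\eta_j)\le2\mu|\Delta\eta_j|\le C\mu\tr_\omega\omega_0.$$
For the last assertion, take the $\eta_j$ to be pulled back from $Y$.
\end{proof}

\section{Uniform equivalence to the reference metrics}\label{sect_equiv}
\begin{lem}\label{schwarz}
We have $F\le C$ and $\ochi\le C\omega$.
\end{lem}

\begin{proof}
By Proposition \ref{potential} and \eqref{basic}, $\Phi:=e^{-t}u$ is bounded and $\Box\Phi\ge\E-C$. We apply Lemma \ref{max} twice, with this $\Phi$, with $H=\E$ and with $a=1$. Both times the hypotheses on $w$ will follow from \eqref{coarse}.

Differentiating \eqref{ueq} gives $\partial_t\omega+\omega=\ochi+\ddb F$ and $\partial_tF=m+\tr_\omega\partial_t\omega$. Hence $\Box F=\tr_\omega\ochi-k$, and the choice $w=F$ proves the first estimate.

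Next, cover $Y$ by finitely many charts on each of which $\ochi$ is uniformly equivalent to a metric $\gamma_j$ that is either Euclidean or of the form \eqref{cone}. The functions $w_j:=\log\|\gamma_j\|$ differ from $\log\|\ochi\|$ by bounded amounts, and $\Box w_j\le1$ by Lemma \ref{bochner} (b). Lemma \ref{glue}, with constant $\mu$, gives a function $w$ on $X^\circ\times[T_0,\infty)$ with
$$\big|w-\log\|\ochi\|\big|\le C,\qquad\Box w\le1+C\tr_\omega\chi.$$
This choice of $w$ proves the second estimate.
\end{proof}

\begin{prop}\label{equiv}
We have $C^{-1}\tom\le\omega\le C\tom$.
\end{prop}

\begin{proof}
On a fiber $X_y$ with $y\in Y^\circ$, the metric $e^t\omega$ restricts to $\oom+\ddb u$. By Lemma \ref{schwarz},
$$\frac{(e^t\omega|_{X_y})^m}{(\oom|_{X_y})^m}=\frac{e^{mt}\omega^m\wedge\ochi^k}{\oom^m\wedge\ochi^k}=\binom nke^F\,\frac{\omega^m\wedge\ochi^k}{\omega^n}\le C.$$
The metrics $\oom|_{X_y}$ form a smooth family over the compact manifold $Y$. So (A) bounds the oscillation of $u$ on $X_y$, uniformly in $y$ and $t$. Let $f_*$ denote integration over the fibers, let $V:=\int_{X_y}\omega_0^m$, which is independent of $y$, and put $\underline u:=V^{-1}f_*(u\,\omega_0^m)$. We have shown that $\Phi:=u-\underline u$ is bounded.

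From $F\le C$ we get $\partial_t\underline u\le Ce^t$. From $\omega\ge0$ and \eqref{ref} we get
$$\ddb\underline u=V^{-1}e^tf_*\big((\omega-\tom)\wedge\omega_0^m\big)\ge-Cf_*(\omega_0^{m+1})-e^t\ochi\ge-Ce^t\ochi.$$
Thus $\Box\underline u\le Ce^t$ by Lemma \ref{schwarz}, and $\Box\Phi\ge e^t(\E-C)$ by \eqref{basic}. In view of Lemma \ref{bochner} (c) and \eqref{coarse}, Lemma \ref{max} applies with $w=\log\|e^{-t}\omega_0\|$, $H=\E$ and $a=e^t$. It gives $e^{-t}\omega_0\le C\omega$.

Together with Lemma \ref{schwarz} and \eqref{ref}, this shows that $\nu_i\le C$ for all $i$. Since $F\le C$, \eqref{vol} gives $\prod\nu_i\ge c$, and so $\nu_i\ge c$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By Proposition \ref{equiv}, \eqref{ref} and \eqref{finite}, we have $\omega\le C\omega_0^*$ for all $t\ge0$. Therefore
\begin{equation}\label{dist}
d_t\le Cd_0\qquad\text{for all }t\ge0,
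\end{equation}
and $(X,d_0)$ has finite diameter.
\end{proof}

\section{Local $C^0$-convergence}\label{sect_C0}
By Proposition \ref{equiv} the $\nu_i$ stay in a compact subset of $(0,\infty)$, on which $\nu-1-\log\nu\ge c(\nu-1)^2$. Hence $\E$ is bounded, and
\begin{equation}\label{pinch}
\omega\le(1+C\sqrt\E)\,\tom,\qquad\tom\le(1+C\sqrt\E)\,\omega.
\end{equation}
We also know now that $\tr_\omega\chi\le C$ and $\tr_\omega\omega_0\le Ce^t$.

\begin{lem}[key lemma]\label{key}
Let $W\subset Y$ be open and $K'\subset W$ compact. Let $w$ be a continuous function on $f^{-1}(W\cap Y^\circ)\times[T_0,\infty)$ such that, for a constant $A>0$,
$$w\le A\big(\sqrt\E+e^{-t/8}\big),\qquad\Box w\le Ae^{t/2}.$$
Then $w\le Ce^{-t/8}$ over $K'\cap Y^\circ$, where $C$ depends on $w$ only through $A$.
\end{lem}

\begin{proof}
Put $M:=A(\sup\sqrt\E+1)$, so that $w\le M$. Choose $\eta\in C_c^\infty(W)$ with $0\le\eta\le1$ and $\eta=1$ on $K'$. The function
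$$\hat w:=e^{t/8}\max\{0,\,w-M(1-\eta)\}$$
vanishes where $\eta=0$, so it extends by zero to $X^\circ\times[T_0,\infty)$. Set
$$H:=e^{t/4}\E,\qquad a:=e^{5t/8},\qquad\Phi:=e^{-t/8}u.$$
Then $\hat w\le A(\sqrt H+1)\le2A(1+H)$. Since $|\Delta\eta|\le C\tr_\omega\chi\le C$, we have $\Box\hat w\le Ca$. By Proposition \ref{potential} and \eqref{basic}, $\Phi$ is bounded and
$$\Box\Phi\ge e^{7t/8}\E-C\ge a(H-C).$$
Lemma \ref{max} gives $\hat w\le C$, and the assertion follows because $\eta=1$ on $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2.2)]
Let $W$ be a ball which is relatively compact in a chart of $Y^\circ$ with coordinates $y^1,\dots,y^k$, and let $K'\subset W$ be compact. It suffices to treat $K=f^{-1}(K')$. The constants may now depend on $W$ and $K'$.

\emph{Lower bound.} By \eqref{ref} and \eqref{pinch}, on all of $X^\circ$ we have
\begin{equation}\label{dominate}
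\log\|\ochi\|\le C\big(\sqrt\E+e^{-t}\big).
\end{equation}
Over $W$ we have $\Box\log\|\ochi\|\le C$, by Lemma \ref{bochner} (d). So Lemma \ref{key} gives
\begin{equation}\label{lower}
\omega\ge(1-Ce^{-t/8})\,\ochi\qquad\text{on }K.
\end{equation}

\emph{Upper bound.} Let $N:=f^{-1}(W)$. Cover $\overline N$ by finitely many charts $U_j$ with holomorphic coordinates $(y,z_j)$, defined near $\overline{U_j}$, in which $f(y,z_j)=y$. Fix a vector field $v=\sum v^p\partial/\partial y^p$ on $W$ with constant coefficients and $\sum|v^p|^2=1$. Let $\xi_j$ be the holomorphic vector field given by the same formula in the coordinates $(y,z_j)$. On $U_j\cap N$ put
$$w_j:=|\xi_j|_\omega^2-|v|_{\ochi}^2.$$
These functions have three properties, with constants independent of $v$.
\begin{itemize}
\item[(i)] $w_j\le C(\sqrt\E+e^{-t})$. Indeed, $|\xi_j|_{\tom}^2\le|v|_{\ochi}^2+Ce^{-t}$ by \eqref{ref}, and we apply \eqref{pinch}.
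\item[(ii)] $\Box w_j\le C$. This follows from Lemma \ref{bochner} (a) and $\tr_\omega\chi\le C$, because $|v|_{\ochi}^2$ is a fixed smooth function near $\overline W$.
\item[(iii)] $|w_i-w_j|\le Ce^{-t/2}$. Indeed, $\xi_i-\xi_j$ is tangent to the fibers, so Proposition \ref{equiv} and \eqref{ref} give $|\xi_i-\xi_j|_\omega\le Ce^{-t/2}$, while $|\xi_i|_\omega+|\xi_j|_\omega\le C$.
\end{itemize}
Lemma \ref{glue}, with $\mu=Ce^{-t/2}$, produces a function $w$ on $N\times[T_0,\infty)$ with
$$w_j\le w\le C\big(\sqrt\E+e^{-t/2}\big),\qquad\Box w\le C+Ce^{-t/2}\tr_\omega\omega_0\le Ce^{t/2}.$$
So Lemma \ref{key} gives
\begin{equation}\label{upper}
|\xi_j|_\omega^2\le|v|_{\ochi}^2+Ce^{-t/8}\qquad\text{on }U_j\cap K.
\end{equation}

\emph{Conclusion.} Consider the matrix of $\omega-\ochi$ on $U_j\cap K$ in the coordinates $(y,z_j)$. Since $v$ was arbitrary, \eqref{lower} and \eqref{upper} show that its $y\bar y$ block is $O(e^{-t/8})$. The other blocks are those of $\omega$. By Proposition \ref{equiv} the $z\bar z$ block is $O(e^{-t})$, and then the mixed blocks are $O(e^{-t/2})$ by the Cauchy-Schwarz inequality. This proves item (2.2).
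\end{proof}

\section{Gromov-Hausdorff convergence}\label{sect_gh}
The following reduction is valid for every $k$.

\begin{lem}\label{gh}
Suppose that
\begin{equation}\label{liminf}
\liminf_{t\to\infty}d_t(x,x')\ge\overline d(f(x),f(x'))\qquad\text{for all }x,x'\in X^\circ.
\end{equation}
Then $d_t(x,x')\to\overline d(f(x),f(x'))$ uniformly on $X\times X$. As $f$ is surjective, it follows that $(X,d_t)\to(Y,\overline d)$ in the Gromov-Hausdorff sense.
\end{lem}

\begin{proof}
Let $x,x'\in X^\circ$, and take a smooth path in $Y^\circ$ from $f(x)$ to $f(x')$, of $\ochi$-length $L$. Since $f$ is a proper submersion, the path has a lift starting at $x$. Join the end of the lift to $x'$ inside their common fiber. We obtain a fixed compact path in $X^\circ$, whose $\omega(t)$-length tends to $L$ by item (2.2). Hence $\limsup d_t(x,x')\le\overline d(f(x),f(x'))$. With \eqref{liminf}, this gives pointwise convergence on $X^\circ\times X^\circ$. By \eqref{dist} the functions $d_t$ are equicontinuous on the compact space $X\times X$, so the convergence is uniform.
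\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2.3)]
Here $D'$ is a point. Let $x,x'\in X^\circ$, and let $B_r$ be the closed $\overline d$-ball of radius $r<1$ about $D'$, with $r$ so small that $f(x),f(x')\notin B_r$. By \eqref{lower}, for large $t$ we have $\omega\ge(1-r)^2\ochi$ over $Y\setminus B_r$.

Take any path in $X^\circ$ from $x$ to $x'$. If its projection meets $B_r$, discard the part between the first and the last visit. What remains of the projection has $\ochi$-length at least $\overline d(f(x),f(x'))-2r$. Thus, for large $t$,
$$d_t(x,x')\ge(1-r)\big(\overline d(f(x),f(x'))-2r\big).$$
Letting $t\to\infty$ and then $r\to0$ gives \eqref{liminf}, and Lemma \ref{gh} applies. The proof of Theorem \ref{main} is complete.
\end{proof}

\section{Remarks on bases of higher dimension}\label{sect_rem}
When $k>1$, one has to exclude shortcuts along $D$. This is possible because the set $W$ in Lemma \ref{key} is allowed to meet $D'$.

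We need one fact which was not used above. By \cite[Theorem B]{GP}, the solution $\psi$ of \eqref{base} lies in the conical H\"older space $C^{2,\alpha,\beta}$ (see also \cite{Do,JMR}). We use only the following part of this statement. In coordinates centered at $p\in D'$ with $D'=\{y^1=0\}$, the coefficients $|y^1|^{2-2\beta}\ochi_{1\bar1}$ and $\ochi_{i\bar j}$ have limits at $p$, and $|y^1|^{1-\beta}\ochi_{1\bar j}$ tends to zero at $p$, for all $i,j\ge2$.

\begin{thm}\label{alldim}
There is a function $\varepsilon(t)$, tending to zero as $t\to\infty$, such that $\omega(t)\ge(1-\varepsilon(t))\ochi$ on all of $X^\circ$. Consequently, item (2.3) of Theorem \ref{main} holds for every $k\ge1$.
\end{thm}

\begin{proof}
Fix $\epsilon>0$ and $p\in D'$. Replace the above coefficients by their limits at $p$, and multiply the resulting form by $e^{-\epsilon/2}$. Since $\ochi$ is conical, we obtain a K\"ahler metric $\gamma$. It is the product of a two-dimensional cone and a Euclidean space, so it is flat away from $D'$. On a small neighborhood $W$ of $p$, away from $D'$, we have $\gamma\le\ochi\le e^\epsilon\gamma$.

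By \eqref{dominate} and Lemma \ref{bochner} (b), Lemma \ref{key} applies to $w=\log\|\gamma\|$. Hence $\log\|\ochi\|\le\epsilon+Ce^{-t/8}$ over a smaller neighborhood of $p$. We cover $D'$ by finitely many such neighborhoods and use \eqref{lower} on the rest of $Y$. This gives
$$\limsup_{t\to\infty}\,\sup_{X^\circ}\log\|\ochi\|\le\epsilon.$$
As $\epsilon$ is arbitrary, the first assertion follows. It implies \eqref{liminf}, and Lemma \ref{gh} gives the second.
\end{proof}

\end{document}
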